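\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\numberwithin{equation}{section}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[A direct proof of the Morishita-Nikkuni formula]{A direct proof of the Morishita-Nikkuni formula for intrinsic linking on complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Morishita and Nikkuni proved that, in any spatial complete graph, the sum of the squared linking numbers of the two-component Hamiltonian links of a given type is an explicit multiple of the same sum for the triangle-triangle links. Nikkuni later shortened the proof. Both arguments use induction over subdivided complete graphs. In this paper we obtain the formula in one step, without induction. When the squared linking numbers are expanded in a diagram, a transposition of two vertices cancels the terms coming from non-adjacent edges of a component, and the coefficient of each remaining term is a quotient of two factorials. A consequence for random polygons is also noted.
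\end{abstract}

\maketitle

\section{Introduction}

All embeddings considered here are piecewise linear. A {\it spatial embedding} of a finite graph $G$ is an embedding $f\colon G\to{\mathbb R}^{3}$. A {\it $p$-cycle} of $G$ is a subgraph with $p$ edges which is homeomorphic to the circle. We write $\Gamma_{p}(G)$ for the set of $p$-cycles, and $\Gamma_{p,q}(G)$ for the set of unordered pairs formed by a $p$-cycle and a $q$-cycle disjoint from it. For $\lambda\in\Gamma_{p,q}(G)$, the link $f(\lambda)$ is said to be {\it of type $(p,q)$}, and to be {\it Hamiltonian} if $\lambda$ passes through every vertex of $G$. The square of its linking number $\lk(f(\lambda))$ does not depend on orientations.

Let $K_{n}$ denote the {\it complete graph} with vertices $1,2,\ldots,n$. The parity of the total linking number of its Hamiltonian links is the same for all spatial embeddings.

\begin{Theorem}\label{parity}
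Let $f$ be a spatial embedding of $K_{n}$.
\begin{enumerate}
\item {\rm (Conway-Gordon \cite{CG83}, Sachs \cite{S84})} If $n=6$, the linking numbers of the $2$-component Hamiltonian links in $f(K_{n})$ have an odd sum.
\item {\rm (Kazakov-Korablev \cite{KK14})} If $n\ge 7$, they have an even sum.
\end{enumerate}
\end{Theorem}

Morishita and Nikkuni lifted Theorem \ref{parity} (2) to the following identities over the integers, in which $\delta_{pq}$ is the Kronecker delta.

\begin{Theorem}\label{MN} {\rm (Morishita-Nikkuni \cite{MN21})}
Let $p,q\ge 3$ be integers and $n=p+q$. Every spatial embedding $f$ of $K_{n}$ satisfies
\begin{equation}\label{MN1}
\sum_{\lambda\in\Gamma_{p,q}(K_{n})}\lk(f(\lambda))^{2}
=(2-\delta_{pq})\,(n-6)!\sum_{\lambda\in\Gamma_{3,3}(K_{n})}\lk(f(\lambda))^{2}.
\end{equation}
Summed over all types of Hamiltonian links, this becomes
\begin{equation}\label{MN2}
\sum_{\substack{p+q=n\\ 3\le p\le q}}\ \sum_{\lambda\in\Gamma_{p,q}(K_{n})}\lk(f(\lambda))^{2}
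=(n-5)!\sum_{\lambda\in\Gamma_{3,3}(K_{n})}\lk(f(\lambda))^{2}.
\end{equation}
\end{Theorem}

We know of two earlier proofs. The original one \cite{MN21} settles $n=8$ by means of the formulas of \cite{MN19} for the second coefficient of the Conway polynomial. It then derives recursions by subdividing an edge once or twice, and combines them in two inductions. The shorter proof of Nikkuni \cite{N25}, a rearrangement of the one in his book \cite{N22}, avoids the Conway polynomial. It rests on the identity
\begin{equation}\label{Nik}
\sum_{\gamma\in\Gamma_{m}(K_{m})}\lk(J,f(\gamma))^{2}
=\sum_{\gamma\in\Gamma_{m-1}(K_{m})}\lk(J,f(\gamma))^{2}\qquad (m\ge 4)
\end{equation}
for a knot $J$ disjoint from $f(K_{m})$. This is checked for $m=4$ by a computation in homology, and extended to all $m$ by induction, summing over the subdivisions of $K_{m-1}$ in $K_{m}$. The identity is then iterated down to triangles, and the outcome is applied to each of the two components in turn.

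The aim of this paper is to prove Theorem \ref{MN} directly, with no base case, induction, subdivision or intermediate identity such as (\ref{Nik}). Instead of relating one type of link to another, we evaluate the sum for an arbitrary type, and find that after normalization the type has disappeared from the answer.

\begin{Theorem}\label{main}
Let $f$ be a spatial embedding of $K_{n}$, $n\ge 6$. The number
\begin{equation*}
(1+\delta_{pq})\,(n-p-q)!\sum_{\lambda\in\Gamma_{p,q}(K_{n})}\lk(f(\lambda))^{2}
\end{equation*}
is the same for all integers $p,q\ge 3$ with $p+q\le n$.
\end{Theorem}

Theorem \ref{MN} is the comparison of a Hamiltonian type with the type $(3,3)$. Conversely, summing (\ref{MN1}) over the complete subgraphs on $p+q$ vertices gives Theorem \ref{main}, so what is new here is the proof and not the statement. The result can also be expressed in terms of averages.

\begin{Corollary}\label{mean}
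In the setting of Theorem \ref{main}, let $M_{p,q}(f)$ be the average of $\lk(f(\lambda))^{2}$ over $\lambda\in\Gamma_{p,q}(K_{n})$. Then $M_{p,q}(f)=\dfrac{pq}{9}M_{3,3}(f)$.
\end{Corollary}

The method has a close precedent in the study of random polygons. Arsuaga, Blackstone, Diao, Karadayi and Saito \cite{ABDKS07} computed the mean squared linking number of two polygons whose vertices are independent uniform points in a cube. They expanded the square into products of crossing signs, and used the vanishing of the expected value of the products coming from non-adjacent edges. Flapan and Kozai \cite[Lemmas 2.2 and 2.3]{FK16} extended this to polygons of different lengths and applied it to random rectilinear embeddings of $K_{n}$. Our expansion and the pattern of vanishing terms are the same as theirs. The observation added here is that no randomness is needed: for one arbitrary embedding, the symmetry of $K_{n}$ produces the same cancellation, and this is enough for Theorem \ref{MN}. Counting the cycles through prescribed edges is a device already present in \cite{CG83}.

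Section 2 contains the proofs of Theorems \ref{main} and \ref{MN} and of Corollary \ref{mean}; none of the results quoted above is used in them. In Section 3 we return briefly to random polygons.

\section{Proof of Theorems \ref{MN} and \ref{main}}

Fix a spatial embedding $f$ of $K_{n}$ and a regular diagram of $f(K_{n})$. For disjoint oriented edges $a$ and $b$ of $K_{n}$, let $c(a,b)$ be the sum of the signs of the crossings at which $f(a)$ passes over $f(b)$. Reversing one strand changes the sign of a crossing, so if $-a$ denotes the reverse of $a$, then
\begin{equation}\label{sign}
c(-a,b)=c(a,-b)=-c(a,b).
\end{equation}
For an oriented cycle $\gamma$, we write $a\in\gamma$ if $\gamma$ runs along $a$ in the direction of $a$. The usual diagrammatic definition of the linking number \cite[Chapter 5, Section D]{R76} says that, for disjoint oriented cycles $\gamma$ and $\gamma'$,
\begin{equation}\label{lk}
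\lk(f(\gamma),f(\gamma'))=\sum_{a\in\gamma}\sum_{b\in\gamma'}c(a,b).
\end{equation}
No topology is needed beyond (\ref{sign}) and (\ref{lk}).

\begin{proof}[Proof of Theorem \ref{main}]
Consider the ordered pairs $(\gamma,\gamma')$ of disjoint oriented cycles of lengths $p$ and $q$, respectively. Each $\lambda\in\Gamma_{p,q}(K_{n})$ comes from $4(1+\delta_{pq})$ of them. Squaring (\ref{lk}) and summing over these pairs gives
\begin{equation}\label{expand}
4(1+\delta_{pq})\sum_{\lambda\in\Gamma_{p,q}(K_{n})}\lk(f(\lambda))^{2}
=\sum_{x}N(x)\,c(a,b)\,c(a',b').
\end{equation}
Here $x=(a,a',b,b')$ runs over all quadruples of oriented edges for which $a\cup a'$ is disjoint from $b\cup b'$, and $N(x)$ is the number of pairs $(\gamma,\gamma')$ with $a,a'\in\gamma$ and $b,b'\in\gamma'$.

First suppose that $a$ and $a'$ are disjoint. The transposition of the two ends of $a$ is an automorphism of $K_{n}$ which reverses $a$ and fixes $a'$, $b$ and $b'$. Hence $N(-a,a',b,b')=N(a,a',b,b')$, and by (\ref{sign}) the terms of these two quadruples cancel. Thus the terms with $a\cap a'=\emptyset$ cancel in pairs. Among the other terms, those with $b\cap b'=\emptyset$ cancel in pairs in the same way, by reversing $b$.

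In the terms that are left, $a$ meets $a'$ and $b$ meets $b'$. Two edges of an oriented cycle which meet are equal or consecutive. So $N(x)=0$ unless each of $\{a,a'\}$ and $\{b,b'\}$ is the set of edges of a directed path on two or three distinct vertices. Let $X$ be the set of quadruples $x$ of this kind, and for $x\in X$ let $v(x)\in\{4,5,6\}$ be the total number of vertices of the two paths. Since $p,q\ge 3$, neither path has more vertices than the cycle that is to contain it. To complete the paths to a pair $(\gamma,\gamma')$ is to list the missing vertices of $\gamma$ in the order in which they follow the first path, and then those of $\gamma'$ in the order in which they follow the second. This is an arbitrary list of $p+q-v(x)$ distinct vertices taken from the $n-v(x)$ unused ones. Therefore
\begin{equation*}
N(x)=\frac{(n-v(x))!}{(n-p-q)!}\qquad (x\in X),
\end{equation*}
and (\ref{expand}) becomes
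\begin{equation*}
4(1+\delta_{pq})\,(n-p-q)!\sum_{\lambda\in\Gamma_{p,q}(K_{n})}\lk(f(\lambda))^{2}
=\sum_{x\in X}(n-v(x))!\,c(a,b)\,c(a',b').
\end{equation*}
The right-hand side involves neither $p$ nor $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MN}]
For $p+q=n$, Theorem \ref{main} applied to $(p,q)$ and $(3,3)$ gives
\begin{equation*}
(1+\delta_{pq})\sum_{\lambda\in\Gamma_{p,q}(K_{n})}\lk(f(\lambda))^{2}
=2\,(n-6)!\sum_{\lambda\in\Gamma_{3,3}(K_{n})}\lk(f(\lambda))^{2}.
\end{equation*}
This is (\ref{MN1}), because $2/(1+\delta_{pq})=2-\delta_{pq}$. The sum of $2-\delta_{pq}$ over $3\le p\le q$ with $p+q=n$ counts the ordered pairs $(3,n-3),\ldots,(n-3,3)$. It is therefore $n-5$, and (\ref{MN2}) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mean}]
A list of $p+q$ distinct vertices determines a cycle through the first $p$ and a cycle through the last $q$. Each element of $\Gamma_{p,q}(K_{n})$ arises from $4pq(1+\delta_{pq})$ of the $n!/(n-p-q)!$ lists. Hence the number in Theorem \ref{main} equals $n!\,M_{p,q}(f)/(4pq)$, and so $M_{p,q}(f)/(pq)=M_{3,3}(f)/9$.
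\end{proof}

\begin{Example}
The nonsplittable $2$-component links in a canonical book presentation of $K_{8}$ are enumerated in \cite[\S 3]{MN21}. For the types $(3,3)$, $(3,4)$, $(3,5)$ and $(4,4)$, the sums of the squared linking numbers are $28$, $112$, $112$ and $56$. The factors $(1+\delta_{pq})\,(8-p-q)!$ are $4$, $1$, $1$ and $2$. All four products equal $112$, in agreement with Theorem \ref{main}.
\end{Example}

\section{Application to random rectilinear spatial complete graphs}

A spatial embedding is {\it rectilinear} if the image of each edge is a line segment. Any $n\ge 6$ points of ${\mathbb R}^{3}$, no four of them coplanar, are the vertices of a rectilinear spatial embedding of $K_{n}$. Since Corollary \ref{mean} holds for each such configuration, it can be averaged over random ones. For independent uniform points in a cube, the following recovers the proportionality to $pq$ found in \cite{ABDKS07} and \cite[Lemma 2.3]{FK16}.

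\begin{Corollary}
Let $p,q\ge 3$ and $n=p+q$. Let $z_{1},\ldots,z_{n}$ be random points of ${\mathbb R}^{3}$ whose joint distribution is invariant under permutations, and suppose that almost surely no four are coplanar. Let $\rho$ be the probability that the triangles $z_{1}z_{2}z_{3}$ and $z_{4}z_{5}z_{6}$ have nonzero linking number. Then the squared linking number of the closed polygons $z_{1}\cdots z_{p}$ and $z_{p+1}\cdots z_{n}$ has expected value $pq\rho/9$.
\end{Corollary}

\begin{proof}
Let $f$ be the rectilinear spatial embedding of $K_{n}$ with $f(i)=z_{i}$. By the invariance under permutations, the expected value of $\lk(f(\lambda))^{2}$ is the same for all $\lambda\in\Gamma_{p,q}(K_{n})$, and so equals that of $M_{p,q}(f)$. In a link of type $(3,3)$, one triangle either misses the plane of the other or crosses it once in each direction, so the linking number is $0$ or $\pm 1$. Hence $M_{3,3}(f)$ has expected value $\rho$. Now take expected values in Corollary \ref{mean}.
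\end{proof}

\end{document}
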